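\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Optimal creation of ground state molecules with noisy lasers and without a dark state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest error with which Feshbach molecules can be transferred to the rovibronic ground state through a decaying multilevel manifold, using lasers of bounded intensity that carry fast phase noise of arbitrary strength.
For long pulse duration $T$ this error is $C/T$, and we obtain $C$ exactly as an integral over the mixing angle.
The lower bound covers all amplitude and phase modulations that leave the other ground hyperfine states asymptotically empty, and a slightly weaker bound holds without this condition.
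The optimum is attained at constant intensity, with a large detuning of alternating sign and a pump field that is a delayed copy of the Stokes field.
For the $\mathrm{^{23}Na^{40}K}$ parameters of See{\ss}elberg \emph{et al.}, with which STIRAP saturated at 50\% efficiency, we find $C\approx13$ to $14~\mu$s.
\end{abstract}

\maketitle

Experiments on dipolar quantum matter need dense samples of polar molecules in a single internal state.
These are usually obtained from Feshbach molecules by stimulated Raman adiabatic passage (STIRAP) \cite{Ni2008,Vitanov2017}.
The same step is reversed for detection, so its error is paid twice.

STIRAP relies on a dark state, and two features of real experiments spoil it.
With several intermediate levels, a dark state exists only if the pump and Stokes couplings are proportional \cite{Vitanov1999}.
In addition, stabilized lasers carry a broad noise pedestal, whose effect on STIRAP cannot be removed by raising the intensity \cite{Yatsenko2014}.
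See{\ss}elberg \emph{et al.} \cite{Seesselberg2018} combined both features in a quantitative model of $^{23}$Na$^{40}$K.
They optimized the duration and detuning of one pulse shape and observed efficiencies of up to 50\%.
Later experiments have used detuned STIRAP \cite{Liu2019,Warner2023} or have removed the noise, by filter cavities \cite{Bause2021} or by feedforward, which gave 98.7\% in RbCs \cite{Maddox2024}.
Optimal pulses are known analytically for resonant, noiseless three- and four-level chains \cite{Yuan2012,Stefanatos2022}, and shaped pulses have been designed for longer chains that have a dark state \cite{Dimitrov2026}.
To our knowledge, the optimum over all pulses has not been found when the level structure and the noise are both present.

Here we solve this problem to leading order in the inverse pulse duration, for a class of Hamiltonians that contains the model of Ref.~\cite{Seesselberg2018}.
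We derive a lower bound on the error and give explicit pulses that attain it.
As long as the two fields excite overlapping states, neither the level structure nor the pedestal leaves an error floor.
The ingredients that we take from earlier work are the suppression of scattering in far-detuned Raman transitions \cite{Ozeri2007}, the cancellation of dynamical phases by reversing the detuning \cite{Beterov2013}, storage functions \cite{Willems1972}, and the spectral overlap formula for noise \cite{Kofman2001}.

\section{Level structure and noise model}

Let $a$ be the amplitude of the Feshbach state and $b$ that of the target state.
The other ground hyperfine states, which we call spectators, have amplitudes $g=(g_n)$ and energies $\epsilon_n\neq0$ relative to the target.
We write $\psi=(a,b,g)$ and collect the amplitudes of the finite excited manifold in a vector $e$.
In the rotating wave approximation and with $\hbar=1$,
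\begin{align}
i\dot\psi&=H_G\psi+V^\dagger e,\qquad i\dot e=Ke+V\psi,\label{eq:model}\\
V&=f_P\xi_PD_P+f_S\xi_SD_S.\nonumber
\end{align}
Here $H_G=\mathrm{diag}(0,0,\epsilon_n)$, and $K=H_E-i\gamma/2$ with an arbitrary Hermitian $H_E$.
The coupling operators are
\begin{equation*}
D_P=\ket{p}\bra{a},\qquad D_S=\ket{s}\bra{b}+\sum_n\ket{s_n}\bra{g_n}.
\end{equation*}
The vector $p$ is normalized.
The vectors $s$ and $s_n$ are orthonormal, as is the case in Ref.~\cite{Seesselberg2018}, where the Stokes coupling is independent of the nuclear spins and conserves them.
We denote the overlaps by $w=\ip{p}{s}\geq0$ and $w_n=\ip{p}{s_n}$.

A protocol is a pair of measurable complex Rabi frequencies $\Omega_x=2f_x$, $x\in\{P,S\}$, on $[0,T]$ with
\begin{equation*}
|\Omega_P(t)|\leq A,\qquad|\Omega_S(t)|\leq B.
\end{equation*}
They are chosen in advance and do not depend on the noise.
Their phases include all detunings, chirps and multi-tone drives.

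The noise enters through $\xi_x=e^{i\phi_x(t)}$.
We take $(\phi_P,\phi_S)$ to be stationary, statistically symmetric under $\phi\to-\phi$, and twice continuously differentiable, with all moments of the derivatives finite.
It has a finite memory $\tau$, meaning that the histories before $t$ and after $t+\tau$ are independent.
It need not be weak or Gaussian, and the two lasers may be correlated.
We split the beat note into carrier and pedestal,
\begin{equation*}
\zeta=\xi_P^*\xi_S=\kappa+\zeta_1+i\zeta_2,\qquad\kappa=\E\zeta>0,
\end{equation*}
where $\E$ is the noise average.
By symmetry the real processes $\zeta_1$ and $\zeta_2$ are uncorrelated.
Their spectra $S_j(\omega)=\int\E[\zeta_j(t)\zeta_j(0)]e^{i\omega t}dt$ are continuous and vanish at infinity.

The molecule starts with $a=1$, and the efficiency is $\eta=\E|b(T)|^2$.
We write $\|X\|=(\E|X|^2)^{1/2}$ and $N(t)=\|e(t)\|$.
The scattering loss is then
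\begin{equation*}
\ell=\gamma\int_0^TN^2dt\leq1-\eta.
\end{equation*}
Order symbols for random quantities refer to $\|\cdot\|$, and their constants do not depend on $T$.
We call a family of protocols \emph{direct} if $\max_t\|g(t)\|\to0$ as $T\to\infty$.
In a model without spectators every family is direct.

\section{Analytical results}

The scattering depends on the level structure and the noise through a single number,
\begin{equation*}
c=\kappa w.
\end{equation*}
The value $c=1$ corresponds to an ideal dark state.
Let $\bar p$ and $\bar s$ be real unit vectors in a plane with $\ip{\bar p}{\bar s}=c$.
For a mixing angle $0\leq\theta\leq\pi/2$ we define
\begin{equation*}
d_\pm=\Big|\frac{\sin\theta}{A}\,\bar p\pm\frac{\cos\theta}{B}\,\bar s\Big|,\qquad M=d_++d_-,
\end{equation*}
and $\mu=\mu_{\rm sc}+\mu_{\rm ph}$ with
\begin{align}
c^2\mu_{\rm sc}&=\gamma M^2,\nonumber\\
c^2\mu_{\rm ph}&=w^2\big[S_1(0)+S_2(0)\cos^22\theta\big]\nonumber\\
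&\quad+\cos^2\theta\sum_n|w_n|^2\big[S_1(\epsilon_n)+S_2(\epsilon_n)\big].\label{eq:mu}
\end{align}

\medskip\noindent\textbf{Theorem.}
Let $0<c<1$ and
\begin{equation}
C=\Big(\int_0^{\pi/2}\sqrt{\mu(\theta)}\,d\theta\Big)^2.\label{eq:C}
\end{equation}
(i) Every direct family has $\liminf T(1-\eta)\geq C$.

\noindent(ii) The pulses (\ref{eq:pulses}) below are direct and have $\lim T(1-\eta)=C$.

\noindent(iii) Every family, direct or not, has $\liminf T(1-\eta)\geq C_0$.
Here $C_0$ is given by Eq.~(\ref{eq:C}) with $\mu_{\rm ph}$ omitted and $(A,c)$ replaced by $(\rho A,c/\rho)$, where $\rho^2=1-\sum_n|w_n|^2$.
\medskip

To define the pulses, let $\theta(t)$ run from $0$ to $\pi/2$ with $\dot\theta=\sqrt{C/\mu}/T$, and set
\begin{equation}
\cos\chi=-\frac{d_+-d_-}{M},\qquad\Delta=\frac{cAB\sin\chi}{4\dot\theta}>0.\label{eq:chi}
\end{equation}
Since $c<1$, the functions $\theta$, $\chi$ and $\Delta/T$ are smooth in $t/T$.
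Let $\varsigma(t)=\pm1$ be a symmetric square wave with frequency proportional to $T^{1/4}$, and let $\Theta(t)=\int_0^t\varsigma\Delta\,dt'$.
With these functions continued slightly below $t=0$, the pulses are
\begin{align}
\Omega_S(t)&=B\,\varsigma(t)\,e^{-i\Theta(t)},\nonumber\\
\Omega_P(t)&=\frac{A}{B}\,\Omega_S\big(t-\chi(t)/\Delta(t)\big).\label{eq:pulses}
\end{align}

Without $\mu_{\rm ph}$, Eq.~(\ref{eq:C}) becomes
\begin{equation}
C_{\rm sc}=\frac{\gamma L^2}{4c^2},\label{eq:ellipse}
\end{equation}
where $L=2\int_0^{\pi/2}M\,d\theta$ is the perimeter of the ellipse with conjugate semi-diameters $\bar p/A$ and $\bar s/B$.
Hence $C_{\rm sc}$ lies between $4$ and $\pi^2/2$ times $\gamma(A^{-2}+B^{-2})/c^2$.
The excited state energies do not appear in $C$ at all.

The proof uses two lemmas.
The first relates the speed of the transfer to the excited population.
The second eliminates the excited manifold without assuming slowly varying fields.
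We repeatedly use that a function with bounded derivative and square integral $O(1/T)$ is uniformly $O(T^{-1/3})$.
This applies to $N$ whenever $\ell=O(1/T)$.

\medskip\noindent\textbf{Lemma 1.}
Let $0\leq c\leq1$ and $y=|b|^2$.
Define $\sigma(\sin^2\theta)=c\sin\theta\cos\theta/M$ and, for fixed $m>0$, $\Phi(y)=\int_0^y\min(m,1/\sigma)\,dy'$.
Every protocol satisfies, on every interval $[t_-,t_+]$,
\begin{equation}
\E\Phi(y)\Big|_{t_-}^{t_+}\leq\int_{t_-}^{t_+}\!\big[2+O(\|g\|)\big]N\,dt+O(\ell+\max N^2).\label{eq:lemma1}
\end{equation}

\emph{Proof.}
Put $u=f_Pa$ and $v=f_Sb$, so that $\dot y=2\,\im\ip{v\xi_Ss}{e}$.
For $y=\sin^2\theta$ we have $|u|\leq\frac A2\cos\theta$ and $|v|\leq\frac B2\sin\theta$.
Let $\bar s_\perp$ be a real unit vector orthogonal to $\bar s$.
The matrix
\begin{equation*}
\tfrac14A^2\cos^2\theta\,\ket{\bar p}\bra{\bar p}+\tfrac14B^2\sin^2\theta\,\ket{\bar s_\perp}\bra{\bar s_\perp}
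\end{equation*}
has eigenvalues $[AB(d_+\pm d_-)/4]^2$, as its trace and determinant show.
The smaller one is $\sigma^2$.
Let $Q(y)$ project on a corresponding real unit eigenvector $\nu$.
Then
\begin{align}
|v(1-Q)\bar s-uQ\bar p|^2&=|u|^2\ip{\nu}{\bar p}^2+|v|^2\ip{\nu}{\bar s_\perp}^2\nonumber\\
&\leq\sigma^2.\label{eq:geo}
\end{align}

Let $J(t)$ be the linear map $\bar p\mapsto\xi_Pp$, $\bar s\mapsto\xi_Ss$, extended by $\bar s_\perp\mapsto0$ if $c=1$.
By the definition of $c$, $\E J^\dagger J$ is the projector on the span of $\bar p$ and $\bar s$.
Take a grid $t_k=t_0+k\tau$, with the fields set to zero before $t=0$.
On the block $t_k+\tau\leq t\leq t_k+2\tau$ put
\begin{equation*}
z(t)=\E\big[J^\dagger e\,\big|\,\text{noise up to }t_k\big].
\end{equation*}
On this block $J$ and $\dot J$ are independent of the conditioning.
The Cauchy--Schwarz inequality gives $\|z\|\leq N$, and Eq.~(\ref{eq:model}) gives
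\begin{equation*}
i\dot z=u_k\bar p+v_k\bar s+O(N+\tilde N+\|g\|).
\end{equation*}
The index $k$ means that $a$ and $b$ are evaluated at $t_k$.
The error of this replacement is of order $\tilde N(t)=\int_{t-2\tau}^tN\,dt'$.

Since $\Phi'$ is Lipschitz,
\begin{equation*}
\frac{d}{dt}\E\Phi(y)=\E\big[\Phi'(y_k)\,2\,\im\ip{v_k\bar s}{z}\big]+O(N\tilde N).
\end{equation*}
With $Q=Q(y_k)$, the equation for $z$ implies
\begin{equation*}
2\,\im\ip{v_k\bar s}{z}=2\,\im\ip{v_k(1-Q)\bar s-u_kQ\bar p}{z}-\frac{d}{dt}\ip{z}{Qz},
\end{equation*}
up to a term of mean modulus $O(N^2+N\tilde N+N\|g\|)$.
By Eq.~(\ref{eq:geo}) and $\Phi'\sigma\leq1$, the first term on the right contributes at most $2N$.
Since $0\leq Q\leq1$, the derivative contributes at most $mN^2$ at $t_-$ and at the start of each later block.
Averaged over the offset $t_0$, the sum over these blocks is at most $m\ell/(\gamma\tau)$.
Finally, $\int(N^2+N\tilde N)\,dt=O(\ell)$. \hfill$\square$

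\medskip\noindent\textbf{Lemma 2.}
Let $I=[t_-,t_+]$ have length of order $T$.
Let $U=(U_P,U_S)$ be bounded, Lipschitz and independent of the noise, with
\begin{equation}
f_x=i\dot U_x+O(|U|),\qquad\int_I(|U|^2+N^2)\,dt=O(1/T).\label{eq:hyp}
\end{equation}
Put $h=(f_P^*U_S+U_P^*f_S)/2$ and
\begin{equation}
H=\sum_x\re(f_x^*U_x)\,D_x^\dagger D_x+\big(h\zeta D_P^\dagger D_S+\text{h.c.}\big).\label{eq:Heff}
\end{equation}
Let $R(t)$ be the propagator of $H_G+\E H$ starting at $t_-$, and let $X=H-\E H$ and $Z(t)=\int_{t_-}^tR^\dagger XR\,dt'$.
Then, uniformly on $I$, $Z=O(T^{-1/2})$ and
\begin{equation}
\psi(t)=R(t)\,[1-iZ(t)]\,\psi(t_-)+O(T^{-2/3}).\label{eq:lemma2}
\end{equation}

\emph{Proof.}
Put $W=\sum_xU_x\xi_xD_x$ and $q=e-W\psi$.
Then $V=i\dot W+W_1$, where $|W_1|$ is at most a constant times $(1+|\dot\phi|)|U|$.
It follows that
\begin{equation*}
\dot q=-iKe-iW_1\psi-W\dot\psi.
\end{equation*}
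Since $\dot\psi$ is bounded, both $q$ and $\dot q$ are $O(N+|U|)$.
Using $H=(V^\dagger W+W^\dagger V)/2$ we find
\begin{align*}
V^\dagger W&=H-\frac i2\frac{d}{dt}(W^\dagger W)+O(|U|^2),\\
V^\dagger q&=-i\frac{d}{dt}(W^\dagger q)+iW^\dagger\dot q+W_1^\dagger q.
\end{align*}
The vector $\tilde\psi=\psi+W^\dagger q+\frac12W^\dagger W\psi$ therefore obeys
\begin{equation*}
i\dot{\tilde\psi}=(H_G+H)\tilde\psi+O\big(|U|(N+|U|+\|\dot\phi\,q\|)\big).
\end{equation*}
Because $q$ is bounded and $\dot\phi$ has all moments, $\|\dot\phi\,q\|\leq T^{1/6}\|q\|+O(1/T)$.
By Eq.~(\ref{eq:hyp}) the time integral of the remainder is then $O(T^{-5/6})$, and $\tilde\psi-\psi=O(T^{-2/3})$.
Thus $\psi=RG\,\psi(t_-)+O(T^{-2/3})$, where the unitary $G$ solves
\begin{equation*}
G(t)=1-i\int_{t_-}^tR^\dagger XR\,G\,dt'.
\end{equation*}

Set $G=1$ before $t_-$.
Since $|X|$ is at most a constant times $|U|$, replacing $G(t')$ by $G(t'-\tau)$ in the integral costs $O(\int|U|^2)=O(1/T)$.
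If $Y(t)$ depends only on the noise up to $t$, then
\begin{equation*}
\Big\|\int R^\dagger XR\,Y(t'-\tau)\,dt'\Big\|^2=O\Big(\max\|Y\|^2\int|U|^2dt'\Big),
\end{equation*}
because integrands more than $\tau$ apart are uncorrelated.
The choices $Y=1$ and $Y=G$ show that $Z$ and $G-1$ are $O(T^{-1/2})$.
The choice $Y=G-1$ then gives $G=1-iZ+O(1/T)$. \hfill$\square$
\medskip

We will need the variance of the noise term in Eq.~(\ref{eq:lemma2}).
Consider a state $\bar\psi=(e^{i\alpha}\cos\theta,e^{i\beta}\sin\theta,0)$ and write $he^{i(\beta-\alpha)}=h_r+ih_i$.
Under $\E H$ its angle changes at the rate $\dot\theta=-ch_i$.
Up to phases, the components of $X\bar\psi$ orthogonal to $\bar\psi$ are
\begin{align}
&w\big[(h_r\cos2\theta-ih_i)\zeta_1-(h_i\cos2\theta+ih_r)\zeta_2\big],\nonumber\\
&w_n^*(h_r-ih_i)\cos\theta\,(\zeta_1-i\zeta_2).\label{eq:comp}
\end{align}
The first lies in the $(a,b)$ plane.
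The second points along $g_n$ and acquires a factor $e^{i\epsilon_nt}$ in the interaction picture of $H_G$.
Furthermore, for a function $F$ of $\lambda=t/T$ with Fourier transform $\hat F$,
\begin{equation}
T\,\Big\|\int\zeta_je^{i\epsilon t}F\,\frac{dt}{T}\Big\|^2=\int S_j\Big(\epsilon+\frac\omega T\Big)|\hat F(\omega)|^2\frac{d\omega}{2\pi}.\label{eq:filter}
\end{equation}
If $F\to F_0$ in $L^2(0,1)$, this tends to $S_j(\epsilon)\int|F_0|^2d\lambda$.
If the convergence is only weak, $\hat F$ still converges pointwise, and by Fatou's lemma the same expression bounds the lower limit.
Applied to Eq.~(\ref{eq:comp}), the terms in $h_i^2$ give exactly $\mu_{\rm ph}\dot\theta^2$.
The terms in $h_r^2$ are nonnegative, and there are no mixed terms.

\medskip
\emph{Proof of (i).}
We may pass to a subsequence on which $T(1-\eta)$ has a finite limit, so that $\ell=O(1/T)$.
The fields need not be detuned or slow, so we must first show that Lemma 2 applies.

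Fix a small $\delta>0$.
Consider the first time at which $\E y=1-\delta$ and the last earlier time at which $\E y=\delta$.
Because $|d\,\E y/dt|\leq BN$, changing $\E y$ by $\delta$ takes at least a time $\delta^2\gamma/(B^2\ell)$, which is of order $T$.
Between these two times we can therefore choose $I=[t_-,t_+]$ with $\E y(t_-)\leq2\delta$, $\E y(t_+)\geq1-2\delta$ and
\begin{equation}
N(t_\pm)^2+\int_{t_\pm-\tau}^{t_\pm+\tau}N^2dt=O(T^{-2}).\label{eq:ends}
\end{equation}
On $I$ both $\E|a|^2$ and $\E|b|^2$ are at least $\delta-o(1)$.

Define $U$ by $\dot U_x=-kU_x-if_x$ and $U(t_-)=0$, with a constant $k$ to be chosen.
With $W$ and $q$ as in Lemma 2,
\begin{equation*}
\dot q=-kq+(k-iK)e+O(|U|),
\end{equation*}
and the constant $k_0$ in the last term does not depend on $k$.
Let $\|\cdot\|_2$ be the $L^2$ norm over the noise and over any interval $[t_-,t]\subset I$.
Young's inequality gives
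\begin{equation*}
\|W\psi\|_2\leq\Big(2+\frac{|K|}{k}\Big)\|e\|_2+\frac{k_0}{k}\|U\|_2+\frac{N(t_-)}{\sqrt{2k}}.
\end{equation*}
On the other hand, $a$ and $b$ differ by $o(1)$ from their values at $t-\tau$, which are independent of $\xi_x(t)$.
Together with $g=o(1)$ this yields
\begin{equation*}
\|W\psi\|\geq\big[\sqrt{(1-c)\delta}-o(1)\big]\,|U|.
\end{equation*}
For a large fixed $k$ we conclude that $\|U\|_2=O(\|e\|_2+N(t_-))$.
Thus Lemma 2 applies.
By Eq.~(\ref{eq:ends}), the interval $[t_-,t_-+\tau]$ contributes only $O(1/T)$ to $Z$.

Next we show that the fields after $t_+$ cannot undo the fluctuations.
Let $\Psi=(\psi,e)$ be the state at $t_+$.
Then $b(T)=\ip{\Xi}{\Psi}$ for a vector $\Xi$ with $|\Xi|\leq1$ that depends only on the noise after $t_+$, and
\begin{equation*}
1-\eta=\gamma\int_0^{t_+}N^2dt+\E\ip{\Psi}{(1-\Xi\Xi^\dagger)\Psi}.
\end{equation*}
By Eq.~(\ref{eq:ends}), $\Psi$ differs by $O(1/T)$ from $(e^{-iH_G\tau}\psi(t_+-\tau),0)$, which is independent of $\Xi$.
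At a cost $O(T^{-3/2})$ we may thus replace $\Xi\Xi^\dagger$ by its average, restricted to the lower states.
This positive matrix has trace at most one, and its largest eigenvalue tends to one because $\eta\to1$.
Let $\Xi_0$ be the corresponding eigenvector and $P_\perp=1-\Xi_0\Xi_0^\dagger$.
Then
\begin{equation}
1-\eta\geq\gamma\int_IN^2dt+\|P_\perp\psi(t_+)\|^2-o(1/T).\label{eq:split}
\end{equation}

In particular $P_\perp\psi(t_+)=O(T^{-1/2})$.
Lemma 2 now gives $\psi(t)=z_0\bar\psi(t)+O(T^{-1/2})$ on $I$.
Here $\bar\psi(t)=R(t)R(t_+)^\dagger\Xi_0$ is deterministic, and $z_0=\ip{\bar\psi(t_-)}{\psi(t_-)}$ satisfies $\|z_0\|\to1$.
Apart from its initial piece, $Z$ has mean zero and is independent of $\psi(t_-)$.
The two terms in Eq.~(\ref{eq:lemma2}) are therefore orthogonal to the required order, and
\begin{equation}
\|P_\perp\psi(t_+)\|^2\geq\|P_\perp R(t_+)Z(t_+)\bar\psi(t_-)\|^2-o(1/T).\label{eq:var}
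\end{equation}

It remains to take the limit.
We use the variable $\lambda=t/T$, denote $d/d\lambda$ by a prime, and work in the interaction picture of $H_G$.
The functions $TN$, $Th$ and $T\E H$ are bounded in $L^2(d\lambda)$.
Along a subsequence they converge weakly, the ends of $I/T$ converge, and $R$ and $\bar\psi$ converge uniformly by the Arzel\`a--Ascoli theorem.

The limit of $\bar\psi$ has $g=0$ and $|a|^2\geq\delta$.
Since $D_S^\dagger D_S$ is the identity on the ground states, the spectators couple only to $a$ in Eq.~(\ref{eq:Heff}).
The weak limits of these couplings must therefore vanish, and the limit of $R$ does not mix the $(a,b)$ plane with the spectators.
Equations (\ref{eq:comp}), (\ref{eq:filter}) and (\ref{eq:var}) then give
\begin{equation*}
\liminf T\|P_\perp\psi(t_+)\|^2\geq\int\mu_{\rm ph}\,\theta'^2\,d\lambda,
\end{equation*}
where $\theta(\lambda)$ is the limiting mixing angle.

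Now apply Lemma 1 with a large $m$ to every subinterval of $I$.
It shows that the weak limit $N_0$ of $TN$ obeys $(\sin^2\theta)'\leq2\sigma N_0$, that is, $N_0\geq M\theta'/c$.
Equation (\ref{eq:split}) and the Cauchy--Schwarz inequality yield
\begin{equation*}
\lim T(1-\eta)\geq\int\mu\,\max(\theta',0)^2\,d\lambda\geq\Big(\int\sqrt\mu\,d\theta\Big)^2.
\end{equation*}
The last integral covers $2\delta\leq\sin^2\theta\leq1-2\delta$.
Letting $\delta\to0$ proves (i). \hfill$\square$

\medskip
\emph{Proof of (ii).}
Choose
\begin{equation*}
U_S=\frac{B}{2\Delta}e^{-i\Theta(t)},\qquad U_P=\frac{A}{2\Delta}e^{-i\Theta(t-\chi/\Delta)}.
\end{equation*}
These functions are continuous and $O(1/T)$, and $f_x=i\dot U_x+O(T^{-2})$.
For $q=e-W\psi$ we obtain
\begin{align*}
\dot q&=-iKq-i\sum_xU_xY_x+O(N/T+T^{-2}),\\
Y_x&=\xi_x\big[(K+\dot\phi_x)D_x-D_xH_G\big]\psi.
\end{align*}
Since $|e^{-iKt}|=e^{-\gamma t/2}$, both $q$ and $N$ are $O(1/T)$.
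Hence Lemma 2 applies on $[0,T]$.

Both $Y_x$ and $\dot Y_x$ are $O(1)$, while $U_x$ oscillates at a frequency of order $T$.
Integrating by parts between the sign flips, of which there are $O(T^{1/4})$ per decay time, improves the estimate to
\begin{equation}
q=O\big(T^{-1}e^{-\gamma t/2}+T^{-7/4}\big).\label{eq:q}
\end{equation}

Each flip is followed by a window of length $O(1/T)$ in which only the Stokes field has changed sign.
These windows fill a fraction $O(T^{-3/4})$ of the time.
Outside them the phase of $U_P/U_S$ is $\varsigma\chi+O(T^{-2})$, so that
\begin{equation}
h=-\frac{i\dot\theta}{c}+\varsigma\,\frac{AB\cos\chi}{4\Delta}+O(T^{-3}).\label{eq:h}
\end{equation}
The light shifts in Eq.~(\ref{eq:Heff}) are also proportional to $\varsigma$.

The first term of Eq.~(\ref{eq:h}) generates the rotation $(a,b)=(\cos\theta,\sin\theta)$.
In the interaction picture, every other contribution to $\E H$ is $O(T^{-3})$, is confined to the windows, or carries a factor $\varsigma$ or $e^{\pm i\epsilon_nt}$.
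Each therefore has a primitive of size $O(T^{-3/4})$.
One integration by parts in Duhamel's formula shows that $R$ equals this rotation up to $O(T^{-3/4})$.
By Lemma 2 the family is direct.

Up to $o(1/T)$, the population left in $a$ and $g$ is the variance of the noise term.
The first term of Eq.~(\ref{eq:h}) has $h_r=0$ and contributes $\int\mu_{\rm ph}\dot\theta^2dt$.
The spectral weight of the second term moves to infinite frequency, where $S_j$ vanishes.
By Eq.~(\ref{eq:filter}), this term and the windows contribute $o(1/T)$.

For the loss, Eq.~(\ref{eq:q}) allows us to replace $e$ by $W\psi$.
To leading order and outside the windows,
\begin{align*}
\|W\psi\|^2&=\frac{A^2B^2}{8\Delta^2}\big[d_+^2+d_-^2+(d_+^2-d_-^2)\cos\chi\big]\\
&=\frac{A^2B^2}{4\Delta^2}\,d_+d_-=\frac{M^2\dot\theta^2}{c^2}.
\end{align*}
Here we used Eq.~(\ref{eq:chi}) and $\sin^2\chi=4d_+d_-/M^2$.
Adding the two contributions gives
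\begin{equation*}
1-\eta=\int_0^T\mu\,\dot\theta^2dt+o(1/T)=C/T+o(1/T),
\end{equation*}
which proves (ii). \hfill$\square$

\medskip
\emph{Proof of (iii).}
Repeat the proof of Lemma 1 with $J$ built from the unit vector $\tilde p=(p-\sum_n\ip{s_n}{p}s_n)/\rho$ in place of $p$.
Then $J^\dagger s_n=0$ and $J^\dagger p=\rho J^\dagger\tilde p$.
Equation (\ref{eq:lemma1}) therefore holds without the term in $\|g\|$, and with $(\rho A,c/\rho)$ in place of $(A,c)$.
If $1-\eta=O(1/T)$, its application to $[0,T]$ gives $\Phi(1)\leq2\sqrt{T\ell/\gamma}+o(1)$.
As $m\to\infty$, $\Phi(1)$ tends to $2\sqrt{C_0/\gamma}$. \hfill$\square$
\medskip

We now evaluate the result for $^{23}$Na$^{40}$K with the data of Ref.~\cite{Seesselberg2018}.
We take $\pi$ polarization for the pump, perpendicular polarization for the Stokes field, and the target $\ket{m_{Na},m_K}=\ket{-1/2,-4}$.
The squared overlap integrals in Table I of that work sum to $0.3519$ for $m_J=1$ and to $0.4396$ for $m_J=\pm1$ together.
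The target contributes $0.2209$.
The Stokes field excites $m_J=\pm1$ equally, so that
\begin{equation*}
w^2=\frac{0.2209}{2\times0.4396}=0.251,\qquad w^2+\sum_n|w_n|^2=\frac12.
\end{equation*}

The Rabi frequencies calibrated on $m_J=1$ are $2\pi\times2.6$~MHz for the pump (the smaller of the two values quoted) and $2\pi\times8.4$~MHz for the Stokes field.
They correspond to $A=2\pi\times2.91$~MHz and $B=2\pi\times11.9$~MHz.
The linewidth is $\gamma=2\pi\times20$~MHz.

We model the noise as Gaussian and independent for the two lasers, with the quoted rms amplitude $\sqrt2\times0.4$~rad each.
The differential phase then has variance $v_\phi=0.64$.
This gives $\kappa^2=e^{-v_\phi}=0.527$ and $c^2=0.1325$.
The perimeter in Eq.~(\ref{eq:ellipse}) is $L=4.264/A$, so that $C_{\rm sc}=12.9~\mu$s.
In the same way $C_0=12.6~\mu$s.

The shape of the noise spectrum is not reported.
We assume that the spectrum of the differential phase stays below the level $S_\phi=v_\phi/(2\times2.5~\mathrm{MHz})$ of a flat spectrum with the quoted bandwidth.
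If $\Gamma(t)$ is the phase covariance, then $S_1+S_2$ is the Fourier transform of $e^{-v_\phi}(e^{\Gamma}-1)$.
The transform of $\Gamma^j$ is at most $S_\phi v_\phi^{j-1}$, so
\begin{equation*}
S_1+S_2\leq S_\phi\,\frac{1-e^{-v_\phi}}{v_\phi}=0.095~\mu\mathrm{s}
\end{equation*}
and $\mu_{\rm ph}\leq0.36~\mu$s.
The Cauchy--Schwarz inequality gives $C\leq C_{\rm sc}+\max\mu_{\rm ph}\int M\,d\theta\int d\theta/M$.
From $M\geq2\max(\sin\theta/A,\cos\theta/B)$, the product of the two integrals is at most $3.32$.
Hence
\begin{equation}
12.9~\mu\mathrm{s}\leq C\leq14.2~\mu\mathrm{s}.
\end{equation}
Since $C_0=12.6~\mu$s, populating the spectators could lower this coefficient by at most 12\%.

The leading term $1-C/T$ is about $0.80$ at $T=70~\mu$s, the duration used for the hyperfine spectra in Ref.~\cite{Seesselberg2018}, and $0.93$ at $T=200~\mu$s.
These two numbers evaluate an asymptotic law and are not bounds at finite $T$.

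The second configuration tested in Ref.~\cite{Seesselberg2018}, with both beams perpendicularly polarized, behaves differently.
There the pump amplitudes for $m_J=\pm1$ have opposite signs and the Stokes amplitudes have equal signs, so $w=w_n=0$.
Then $\sigma=0$ and $\Phi(1)=m$ is arbitrarily large.
The proof of (iii) shows that no protocol in this geometry has an error of order $1/T$.
This agrees with the efficiency ceiling known for chains with two consecutive decaying states \cite{Yuan2012}.

\section{Conclusion and Outlook}

We have found the exact leading error of the best direct transfer to the molecular ground state, for an arbitrary excited manifold with a common linewidth and for fast phase noise of any strength.
The noise acts in two ways.
It reduces the overlap that governs the scattering by the carrier amplitude $\kappa$.
It also adds a term set by the pedestal at zero frequency and at the hyperfine splittings.
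Neither contribution grows with the pulse duration.
Equation (\ref{eq:C}) needs only dipole matrix elements, the linewidth, the ground state splittings and a beat note spectrum, so transfer paths and polarizations can be ranked without simulating the dynamics.

The results concern the model (\ref{eq:model}) at long durations and have not been tested experimentally.
The model omits slow frequency drifts, for which Ref.~\cite{Seesselberg2018} leaves room at long pulses, and the finite lifetime of the Feshbach molecules.
The required detuning grows with $T$.
In the example it reaches about $3.6$~GHz at $200~\mu$s, half the distance to the next rotational level, which would have to be included in $H_E$ for longer pulses.
Finally, the sign flips cancel the leading light shifts, but the pulses remain sensitive to errors in the two-photon pulse area.
Finding the additional loss that robustness against such errors requires is the natural next step.

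\end{document}
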